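\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,total={6.5in,8.5in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Hot-Potato Routing on the Hypercube in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hot-potato routing the nodes have no buffers, and a packet that finds all of its useful links taken is deflected along some other link. In the early 1980s Borodin and Hopcroft proposed routing greedily in this way on the $n$-dimensional hypercube. They found the method promising in experiments and left its analysis open. We solve the average-case problem for packets that try their directions in a random order chosen at the source. If every node starts with up to $cn$ packets, whose destinations are independent and uniform or are given by random permutations, then with high probability the routing time is \emph{exactly} the largest distance that a packet has to travel. This holds simultaneously for all priority rules at the nodes. Under continuous random injection at a constant fraction of capacity, a typical packet is deflected $O(1)$ times, over an exponentially long period. With random intermediate nodes, the same rule routes \emph{every} $h$-relation without buffers in $(1+\eps)n+O_\eps(h)$ steps. In particular every permutation is routed in $n+o(n)$ steps, which is asymptotically optimal even for networks with unlimited buffers.
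\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
Consider a synchronous network on the hypercube $\{0,1\}^n$ in which each directed edge carries at most one packet per step. In \emph{hot-potato}, or \emph{deflection}, routing, which goes back to Baran~\cite{Baran}, a packet in transit must leave each node in the step after it arrives. The model is natural when storage is expensive compared with transmission, as in optical networks. An algorithm is \emph{greedy} if a packet moves away from its destination only when every link leading closer is used by another packet that is moving closer to its own destination.

Borodin and Hopcroft~\cite{BH} proposed a greedy hot-potato scheme for the hypercube and reported encouraging experiments, but no bound on its running time. The obstacle to an analysis is that the routes are not known in advance. In a store-and-forward network with fixed paths, the packets that can delay a given packet are determined by the paths. A hot-potato packet that loses a conflict goes to a different node, where it may divert further packets, and the disturbance can spread through the network.

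\paragraph{Related work.}
Prager~\cite{Prager} analyzed the Borodin--Hopcroft scheme on a special class of permutations. Hajek~\cite{Hajek} proved that greedy routing with priority to the packets nearest their destinations delivers any $k$ packets in $n+2(k-1)$ steps. For a permutation this bound is exponential in $n$. Greenberg and Hajek~\cite{GH} studied uniform random traffic through an independence approximation. It agrees well with simulations and predicts that packets take little more than the shortest possible time.

Other bounds concern algorithms designed for the purpose. Feige and Raghavan~\cite{FR} gave a deterministic hot-potato algorithm that routes a random instance on the hypercube in $O(n)$ steps; this is the result closest to ours. Newman and Schuster~\cite{NS} route every permutation deterministically in $O(n^2)$ steps. The universal bufferless algorithm of Busch, Magdon-Ismail and Mavronicolas~\cite{BMM} is optimal up to a factor polylogarithmic in the numbers of nodes and packets. Greedy and dynamic hot-potato routing on meshes are studied in~\cite{BHS,BU,BHW}. When buffers are available, Valiant~\cite{Valiant} and Valiant and Brebner~\cite{VB} route every permutation in $O(n)$ steps. We take from them the random ordering of directions and the random intermediate node.

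\paragraph{Main contributions.}
We study the following rule. A packet carries a list of the directions that it still has to cross, initially in random order. It takes the first direction on its list whose link is free. If there is none, it takes a random free link and appends that direction to the list. The order in which a node serves its packets is arbitrary, and may be chosen by an adversary who knows all the random choices.

For random destinations, with up to $cn$ packets per node, this greedy rule finishes exactly when it would if there were no conflicts at all, and hence within $n$ steps (Theorem~\ref{thm:batch}). Under continuous injection at a constant fraction of capacity, the number of deflections of a packet has a geometric tail, up to an exponentially small error (Theorem~\ref{thm:tagged}). With lists that lead through a random intermediate node, the rule routes an arbitrary $h$-relation in $(1+\eps)n+O_\eps(h)$ steps (Theorem~\ref{thm:relation}). We know of no earlier proof that a greedy rule routes even one random permutation in $O(n)$ steps, and of no earlier on-line bufferless algorithm that routes all $h$-relations in $O(n+h)$ steps.

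All three results follow from one comparison between the network and a system of non-interacting packets driven by the same randomness (Theorem~\ref{thm:coupling}). Couplings of this kind are standard for mean-field particle systems~\cite{Sznitman}, and apply to queues on regular graphs of diverging degree~\cite{BMW}. There the error is bounded by Gronwall's inequality. Here a packet may take part in order $n$ conflicts, so an error bound that is exponential in the number of interactions is of no use. We exploit instead the fact that errors heal: directions commute, so a packet that postpones a direction rejoins its undisturbed trajectory when it has caught up with its list. A failure to heal is certified by a combinatorial witness, in the tradition of delay sequences~\cite{Aleliunas,Upfal} and witness trees~\cite{Vocking}. As in the work of Aizenman and Lebowitz~\cite{AL} on bootstrap percolation, it suffices to exclude witnesses of an intermediate size. The main new estimate, Lemma~\ref{lem:segment}, allows the packets in a witness to obstruct one another repeatedly.

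\paragraph{Organization of the paper.}
Section~\ref{sec:main} defines the rule and states the results. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} describes what they leave open.

\paragraph{Notation.}
Let $[n]=\{1,\dots,n\}$ and $N=2^n$. Nodes are added modulo $2$, $e_a$ is the unit vector in direction $a\in[n]$, and $|x|$ is the Hamming weight of $x$. Step $t$ lasts from time $t$ to time $t+1$. A \emph{site} is a pair $(t,x)$. The \emph{link} $(t,x,a)$ out of this site is the directed edge from $x$ to $x+e_a$ during step $t$. We write $y_+=\max(y,0)$ and $(L)_k=L(L-1)\cdots(L-k+1)$. Since $(L)_k^{1/k}\ge (L!)^{1/L}$, we have
\begin{equation}\label{eq:falling}
(L)_k\ge (L/e)^k,\qquad 1\le k\le L.
\end{equation}

\section{Model description and main results}\label{sec:main}

There is a fixed finite set of packets. Packet $p$ has random data $Y_p=(\beta_p,s_p,w_p)$, consisting of a release time $\beta_p\in\{0,\dots,T-1\}$, a source $s_p$, and a \emph{plan} $w_p$. The plan is a word over $[n]$, possibly empty, in which each letter occurs at most twice. Its length is $L_p\le 2n$. The \emph{free trajectory} of $p$ is
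\[
Z_p(\beta_p+u)=s_p+\sum_{i=1}^{u}e_{w_p(i)},\qquad 0\le u\le L_p,
\]
and its endpoint is the destination $d_p$. For every packet $p$ and step $t$, let $\sigma_{p,t}$ be a uniformly random ordering of $[n]$. These orderings are independent of each other and of the data.

At time $\beta_p$ the packet appears at $s_p$ carrying the \emph{list} $w_p$. It is delivered, and leaves the network, when its list is empty. In step $t$, each node assigns its outgoing links to the packets present in two passes.
\begin{enumerate}[(1)]
\item The packets are served one at a time. A packet examines the entries of its list from the front until it finds one whose link is free. It takes that link and deletes the entry. This is an \emph{advance}. If there is no such entry, the packet is set aside.
\item The packets set aside are served one at a time. Packet $p$ examines the directions in the order $\sigma_{p,t}$ until it finds a free link. It takes that link and appends its direction to the end of the list. This is a \emph{deflection}.
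\end{enumerate}
Because of new releases, a node could hold more than $n$ packets. We say that a packet is \emph{lost} if it finds no free link in the second pass, and we will show that this does not happen. An \emph{execution} is the evolution that results from any choice of the service orders, for given values of all $Y_p$ and $\sigma_{p,t}$.

The position $X_p(t)$ of a packet and the unit vectors on its list always sum to $d_p$. An appended direction is never already on the list, so no direction occurs on a list more than twice. A packet that is deflected $j$ times is delivered at time $\beta_p+L_p+2j$.

\begin{remark}
Suppose that no plan repeats a letter. Then each list consists of the directions that lead closer to the destination, and every execution is greedy. The executions include nearest-first, oldest-first and random priorities.

They also include a rule that advances as many packets as possible. Among the maximum matchings of packets to links on their lists, choose one that minimizes the sum of the list positions. No packet then prefers an unmatched link, and there is no cycle of matched packets each preferring the link of the next. Serving every packet after the holders of the links that it prefers produces this matching.
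\end{remark}

\subsection{Comparison with the free trajectories}

The following condition says that the free trajectories load the links lightly, and that their directions are hard to predict from their positions.

\begin{condition}[Intensity $\rho$]\label{cond:intensity}
There are measures $\nu_p$ on the possible values of $Y_p$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item For every set $S$ of packets and all values $(y_p)$, we have $\PP(Y_p=y_p\text{ for all }p\in S)\le\prod_{p\in S}\nu_p(y_p)$.
\item For every node $x$, every $k\ge1$, all distinct steps $t_1,\dots,t_k$ and all $a_1,\dots,a_k\in[n]$,
\[
\sum_p\nu_p\big(Z_p(t_1)=x,\text{ and $Z_p$ crosses direction $a_i$ in step $t_i$ for all }i\le k\big)\le\rho n\Big(\frac{11}{n}\Big)^k.
\]
\end{enumerate}
\end{condition}

\begin{theorem}[Comparison with the free trajectories]\label{thm:coupling}
For every $\eps\in(0,1]$ there are $\rho_0(\eps)>0$ and $n_0(\eps)$ such that the following holds. Let $n\ge n_0$ and assume Condition~\ref{cond:intensity} with $0<\rho\le\rho_0$. With probability at least $1-T4^{-n}$, in every execution no packet is lost, and for every packet $p$:
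\begin{enumerate}[\normalfont(i)]
\item for each time $t$ from its release to its delivery, $X_p(t')=Z_p(t')$ for some $t'\in[t-\eps n,t]$;
\item $p$ is not deflected in any step $t<\beta_p+L_p-\eps n$;
\item $p$ is delivered by time $\beta_p+L_p+\eps n$.
\end{enumerate}
\end{theorem}

\subsection{Greedy routing of random traffic}

In this subsection the plan of $p$ is a uniformly random ordering of the coordinates in which $s_p$ and $d_p$ differ. Given the destinations, the plans are independent. Every execution is therefore greedy.

\begin{condition}[Random traffic of load $\alpha$]\label{cond:random}
One of the following holds.
\begin{enumerate}[\normalfont(a)]
\item \emph{Batch traffic.} Every node releases $h=\alpha n\ge 1$ packets at time $0$. The destinations are either independent and uniform, or given by $h$ independent uniform permutations of the nodes.
\item \emph{Continuous traffic.} At each of the times $0,\dots,T-1$, where $T\le 2^n$, every node independently releases a packet with probability $\alpha\ge 1/n$. The destinations are independent and uniform.
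\end{enumerate}
\end{condition}

\begin{theorem}[Optimal routing time]\label{thm:batch}
There is an absolute constant $c>0$ such that the following holds for all large $n$. Under Condition~\ref{cond:random}(a) with $\alpha\le c$, with probability at least $1-2^{-cn}$, every execution delivers all packets, and delivers the last one exactly at time $\max_p|s_p+d_p|$.
\end{theorem}

\begin{theorem}[Delay of a tagged packet]\label{thm:tagged}
There are absolute constants $c>0$ and $C<\infty$ such that the following hold for all large $n$ under either part of Condition~\ref{cond:random} with $\alpha\le c$.
\begin{enumerate}[\normalfont(i)]
\item With probability at least $1-2^{-n}$, every execution delivers every packet within $1.01n$ steps of its release.
\item For every packet $p$ and every $j\ge1$, conditionally on $p$ being released,
\[
\PP(\text{in some execution $p$ is deflected at least $j$ times})\le C\alpha 2^{-j}+2e^{-n/8}.
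\]
\end{enumerate}
\end{theorem}

\begin{remark}
No algorithm, with or without buffers, can finish before the time in Theorem~\ref{thm:batch}. The loads are optimal up to the value of $c$. A node cannot send more than $n$ packets at time $0$. Since the mean distance is $n/2$ and there are $n$ links per node, no injection rate above $2$ packets per node per step can be sustained.
\end{remark}

\subsection{Routing of arbitrary \texorpdfstring{$h$}{h}-relations}

In an \emph{$h$-relation}, each node is the source of at most $h$ packets and the destination of at most $h$ packets. The \emph{two-phase scheme with window $T$} is defined as follows. Each packet independently chooses a node $z_p$, uniformly among those whose distances from $s_p$ and $d_p$ both lie in $[n/4,\,n/2+\sqrt n]$. Its plan is the concatenation $w_p'w_p''$ of independent uniform orderings of the supports of $s_p+z_p$ and $z_p+d_p$. It also chooses $\beta_p$ uniformly from $\{0,\dots,T-1\}$, independently of the plan. After its release the packet never waits, not even between the phases.

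\begin{theorem}[Arbitrary $h$-relations]\label{thm:relation}
For every $\eps\in(0,1]$ there is $C_\eps<\infty$ such that the following holds for all large $n$. For every $h$-relation and every $T\ge C_\eps h$, with probability at least $1-T4^{-n}$, every execution of the two-phase scheme with window $T$ delivers all packets by time $T+(1+\eps)n$.
\end{theorem}

\begin{remark}
With $T=\lceil\sqrt n\rceil$, any given permutation is routed in $n+o(n)$ steps with high probability. Sending $h$ packets from every node to its antipode takes at least $\max(n,h)$ steps even with buffers. Hence the bound with $T=\lceil C_\eps h\rceil$ has the optimal order, and for $h=o(n)$ its leading constant is arbitrarily close to optimal. The two-phase scheme is greedy with respect to the lists, but not with respect to the distance to the destination.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the comparison theorem}

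We cut the life of each packet into excursions from its free trajectory. An excursion is explained by the packets that obstructed it, their excursions are explained in turn, and so on backwards in time. Every new packet in the explanation costs a factor of order $\rho$. As long as at most $\delta n$ packets are involved, a coincidence with the part already explained costs a factor of order $\delta$. For $\rho\ll\delta\ll1$ these factors outweigh the number of explanations.

Fix $\eps\in(0,1]$ and set
\begin{equation}\label{eq:constants}
A=2^{8/\eps},\qquad \eta=\frac1{5000A},\qquad \theta=\eta^6,\qquad \delta=\eta^{15},\qquad \rho_0=\delta\,2^{-15/\delta}.
\end{equation}
We take $n$ so large that $\delta n\ge3$ and $(1+3n)(1+n)\le2^n$.

\paragraph{Excursions.}
Fix an execution. A \emph{move} is a pair $(p,t)$ such that $p$ takes a link in step $t$; the move \emph{uses} that link. A link is \emph{refused} in the move if $p$ examines it, in either pass, and finds it taken. A refused link is used by a move from the same site that received its link earlier.

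An entry of a list is \emph{fresh} if it belongs to the plan and has never been examined. The examined entries of a plan form an initial part of the plan, and a deflection leaves none unexamined. Thus the fresh entries form a final part of both the plan and the list. A packet is \emph{clean} at time $t$ if all entries of its list are fresh. In particular it is clean at release and at delivery. We have:
\begin{itemize}
\item[(F1)] If the first entry of its list is fresh, then the packet is clean.
\item[(F2)] If $p$ is clean at time $t$ and its list is nonempty, then $p$ has never been deflected, $X_p(t)=Z_p(t)$, and its list consists of the directions that $Z_p$ crosses in steps $t,t+1,\dots,\beta_p+L_p-1$.
\end{itemize}
Cutting the sequence of moves of a packet at its clean times divides it into \emph{excursions}. An unobstructed move of a clean packet is an excursion by itself. A \emph{segment} is a nonempty initial part of an excursion, so every move is the last move of exactly one segment.

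A set of moves is \emph{closed} if, together with any move, it contains the segment ending with that move and all moves that use a link refused in it. The smallest closed set containing $M$ is denoted by $\cl(M)$. Its \emph{size} is the number of distinct packets that have a move in it.

\paragraph{Traces.}
The \emph{trace} $\gamma$ of a segment records its first site and, for each move, the sequences of directions examined in the two passes. It does not record the name of the packet. Below, a trace means the trace of some segment in some execution, for some input. Let $U(\gamma)$ and $R(\gamma)$ be the sets of links used and refused in $\gamma$. These sets are disjoint. We say that $\gamma$ \emph{ends with} the link used in its last move.

Call the examination of a direction in a second pass a \emph{trial}. The \emph{symbols} of a segment are its trials and the plan entries examined during it. A successful trial becomes an entry of the list and remains the same symbol. Each symbol has a \emph{value} in $[n]$. A symbol is refused when it is examined and its link is taken. A move uses the symbol that it deletes or appends. The trace determines the symbols and their values, and we denote their number by $g(\gamma)$. A symbol is used at most twice, so
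\begin{equation}\label{eq:length}
\gamma\text{ has at most }2g(\gamma)\text{ moves.}
\end{equation}

\paragraph{Witnesses.}
Fix a total order on links in which links of later steps are larger. A \emph{root} is a nonempty set $B$ of links out of one site. Given traces $\gamma_1,\dots,\gamma_J$, put $B_0=\Lambda_0=B$ and
\begin{equation}\label{eq:recursion}
\Lambda_i=\Lambda_{i-1}\cup U(\gamma_i)\cup R(\gamma_i),\qquad
B_i=\big(B_{i-1}\setminus U(\gamma_i)\big)\cup\big(R(\gamma_i)\setminus\Lambda_{i-1}\big).
\end{equation}
Here $\Lambda_i$ consists of the links known to be taken, and $B_i\subseteq\Lambda_i$ of those whose users have not yet been identified. The sequence is a \emph{chain} for $B$ if each $\gamma_i$ ends with the largest link of $B_{i-1}$, if $B_J=\emptyset$, and if $\Lambda_J$ has at most $\delta n$ links in each step. A \emph{witness} for $B$ is a chain together with a partition of $[J]$ into $K\le\delta n$ classes. Its \emph{weight} is
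\[
W=(\rho n)^K\prod_{i=1}^J\Big(\frac{11}{n}\Big)^{g(\gamma_i)}.
\]
The witness \emph{occurs} if some execution has segments from $J$ distinct excursions, with traces $\gamma_1,\dots,\gamma_J$, such that two of them belong to the same packet exactly when their indices lie in the same class.

The theorem rests on two lemmas, whose proofs are given after it.

\begin{lemma}\label{lem:witness}
\begin{enumerate}[\normalfont(i)]
\item In some execution, let $M$ be a nonempty set of moves from one site, and let $B$ be the set of links that they use. If $\cl(M)$ has size $K\le\delta n$, then a witness for $B$ with $K$ classes occurs, in which $\gamma_1$ is the trace of the segment ending with the largest link of $B$.
\item Under Condition~\ref{cond:intensity}, a witness of weight $W$ occurs with probability at most $W$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:total}
For every root $B$,
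\[
\sum_{\text{witnesses for }B}\Big(\frac{\delta}{\rho}\Big)^K A^{g(\gamma_1)}\,W\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $T'=T+3n$. Let $\cG$ be the event that no root in a step $t<T'$ has an occurring witness with $K\ge\delta n/3$, and that no one-link root in such a step has an occurring witness with $g(\gamma_1)\ge\eps n/2$. Each step has at most $4^n$ roots and $n2^n$ links. By Lemmas~\ref{lem:witness}(ii) and~\ref{lem:total}, and by \eqref{eq:constants},
\[
\PP(\cG^c)\le T'4^n(\rho/\delta)^{\delta n/3}+T'n2^nA^{-\eps n/2}\le T'(1+n)8^{-n}\le T4^{-n}.
\]

Assume $\cG$ and fix an execution. We claim that
\begin{equation}\label{eq:small}
\text{$\cl(M)$ has size less than $\delta n/3$ for every set $M$ of moves from one site $(t,x)$ with $t<T'$.}
\end{equation}
Order all moves by step, then by node, and then by the order in which they received their links. We use induction on the last move $(p,t)$ of $M$. Let $M'$ be the set of all earlier moves from the same site. Let $M''=\{(p,t-1)\}$ if this move exists, and $M''=\emptyset$ otherwise. The set $\{(p,t)\}\cup\cl(M')\cup\cl(M'')$ is closed and contains $M$. By the induction hypothesis its size is less than $1+2\delta n/3\le\delta n$. Hence Lemma~\ref{lem:witness}(i) applies to $M$, and the definition of $\cG$ gives \eqref{eq:small}.

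A loss requires $n$ moves from one site, so by \eqref{eq:small} no packet is lost in a step $t<T'$. By \eqref{eq:small}, Lemma~\ref{lem:witness}(i) and \eqref{eq:length}, every segment ending in such a step has fewer than $\eps n$ moves. By (F2), each excursion of $p$ starts in a step at most $\beta_p+L_p-1\le T+2n-2$. If it had more than $\eps n$ moves, its first $\lfloor\eps n\rfloor+1$ moves would form a segment ending before step $T'$, which is impossible.

Thus all excursions have at most $\eps n$ moves, and none is cut short by a loss. Together with (F2), this gives (i) and (iii). By (F2) again, deflections occur only in the last excursion of $p$. That excursion ends at time $\beta_p+L_p$ or later, which gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
(i) Start from $B_0=\Lambda_0=B$. While $B_{i-1}\neq\emptyset$, take the move that uses the largest link of $B_{i-1}$, let $\gamma_i$ be the trace of the segment ending with that move, and apply \eqref{eq:recursion}. By induction, the chosen segments lie in $\cl(M)$ and all links of $\Lambda_i$ are used by moves of $\cl(M)$. A packet makes at most one move per step, so $\Lambda_i$ has at most $K\le\delta n$ links in each step.

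The links of $U(\gamma_i)$ belong to none of $B_i,B_{i+1},\dots$. As $\cl(M)$ is finite, the procedure therefore stops with $B_J=\emptyset$. Each chosen segment ends no later than the preceding one. A subsequent segment from the same excursion as the $i$th would thus end with a link of $U(\gamma_i)$, which is impossible. So the excursions are distinct.

Since $B_J=\emptyset$, every link of $\Lambda_J$ lies in some $U(\gamma_i)$. The union of the chosen segments is therefore closed and contains $M$, so it equals $\cl(M)$. Partitioning the segments by packet gives $K$ classes.

(ii) We may assume that the witness can occur. Assign distinct packets to its classes. Suppose that a trace assigned to $p$ starts at $(t,x)$ and has $k\ge1$ plan symbols. By (F2), it requires that $Z_p(t)=x$, and it prescribes the directions of $Z_p$ in steps $t,\dots,t+k-1$. Distinct excursions of $p$ examine disjoint sets of plan entries, so the ranges of steps prescribed by the traces of one class are disjoint. For each class, keep all the requirements on directions and just one requirement on position. By Condition~\ref{cond:intensity}, the probability of these requirements, summed over all assignments, is at most $(\rho n)^K$ times a factor $11/n$ for each plan symbol.

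A deflection of $p$ in step $t$ with $j$ trials also prescribes the first $j$ entries of $\sigma_{p,t}$. By \eqref{eq:falling} this has probability at most $(e/n)^j$. Distinct deflections involve distinct orderings, which are independent of each other and of the data. Multiplying these bounds gives at most $W$.
\end{proof}

Lemma~\ref{lem:total} will follow by iterating an estimate for a single segment.

\begin{lemma}\label{lem:segment}
Let $\Lambda$ be a set of links with at most $\delta n$ links in each step. Put $u(\gamma)=|U(\gamma)\cap\Lambda|$ and $r(\gamma)=|R(\gamma)\setminus\Lambda|$. Then for every link $\lambda$,
\[
\sum_{\gamma\text{ ending with }\lambda} n\Big(\frac{11A}{n}\Big)^{g(\gamma)}\theta^{\,r(\gamma)-u(\gamma)}\le\eta^{-14}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Fix a chain of length $J$. The sum of $(\delta n)^K$ over the partitions of $[J]$ into $K\le\delta n$ classes is at most $(2\delta n)^J$. Indeed, each index in turn either opens a class, contributing a factor $\delta n$, or joins one of at most $\delta n$ existing classes.

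Let $u_i=|U(\gamma_i)\cap\Lambda_{i-1}|$ and $r_i=|R(\gamma_i)\setminus\Lambda_{i-1}|$. As $B_{i-1}\subseteq\Lambda_{i-1}$, the recursion \eqref{eq:recursion} gives $|B_i|-|B_{i-1}|\ge r_i-u_i$. Since $B_J=\emptyset$, it follows that $\sum_i(r_i-u_i)\le0$, and so $\prod_i\theta^{r_i-u_i}\ge1$. The sum in the lemma is therefore at most
\[
\sum_{J\ge1}\ \sum_{\text{chains }(\gamma_1,\dots,\gamma_J)}\ \prod_{i=1}^J 2\delta n\Big(\frac{11A}{n}\Big)^{g(\gamma_i)}\theta^{\,r_i-u_i}.
\]
The set $\Lambda_{i-1}$ and the last link of $\gamma_i$ are determined by $\gamma_1,\dots,\gamma_{i-1}$. We can thus sum over $\gamma_J,\gamma_{J-1},\dots,\gamma_1$ in this order, using Lemma~\ref{lem:segment} each time. The result is at most $\sum_{J\ge1}(2\delta\eta^{-14})^J=\sum_{J\ge1}(2\eta)^J\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Let $D(t,x)$ be the number of links of $\Lambda$ out of $(t,x)$, so that $\sum_xD(t,x)\le\delta n$ for every $t$. Consider a trace $\gamma$ that ends with $\lambda$ and has $g$ symbols. Let $x_t$ be the node from which its move in step $t$ starts. If that move is an advance, let $m_t$ be the number of list entries refused in it.

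Call the symbol used in the last move \emph{final}. Each other symbol is of
\begin{itemize}
\item \emph{type 1} if it is deleted in a step $t$ with $D(t,x_t)\ge1$;
\item \emph{type 2} if it is not of type 1, and either it is appended in a deflection along a link of $\Lambda$, or it is refused at some point and the link of its first refusal belongs to $\Lambda$;
\item \emph{type 3} otherwise.
\end{itemize}
Let $g_1,g_2,g_3$ be the numbers of symbols of these types. Then $g_1+g_2+g_3=g-1$.

\medskip\noindent\emph{Step 1: the factor $\theta^{r-u}$.}
A symbol of type 3 is never used on a link of $\Lambda$, and every symbol is used at most twice. Hence
\begin{equation}\label{eq:u}
u(\gamma)\le2(1+g_1+g_2).
\end{equation}

Consider a symbol that is never refused, is not final, and is not the one appended in the last deflection of $\gamma$. We claim that it is deleted in an advance with $m_t\ge1$.

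If it is a plan entry, it is deleted when first examined. If $m_t=0$ in that step, then by (F1) the packet is clean before the move, and hence also after it. The excursion then ends with this move and the symbol is final, a contradiction.

If it is a trial, it is successful and is followed by another deflection. The next deflection refuses the whole list, so the symbol is deleted before it. At its deletion it is still the last entry of the list. It is not the only entry, since the packet moves again. So $m_t\ge1$, and the claim holds.

Now charge each symbol of type 3, except possibly the one appended in the last deflection, to a link of $R(\gamma)\setminus\Lambda$. If the symbol is ever refused, charge it to the link of its first refusal, which is not in $\Lambda$. Otherwise it is deleted in a step with $m_t\ge1$ and $D(t,x_t)=0$, and we charge it to the first link refused in that step. A link is charged by at most two list entries having its direction, and by at most one further symbol: a trial if the move is a deflection, or the deleted entry if it is an advance. Therefore
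\begin{equation}\label{eq:r1}
r(\gamma)\ge(g_3-1)/3 .
\end{equation}

The $m_t$ entries refused in an advance correspond to at least $m_t/2$ distinct links, of which at most $D(t,x_t)$ lie in $\Lambda$. Let $I$ be the set of steps in which $\gamma$ advances, excluding its last step. Then
\begin{equation}\label{eq:r2}
r(\gamma)\ge\frac12\sum_{t\in I}\big(m_t-2D(t,x_t)\big)_+ .
\end{equation}
Average \eqref{eq:r1} and \eqref{eq:r2}, and use \eqref{eq:u}, $\theta=\eta^6$ and $\theta^{1/4}\le1/2$. This gives
\begin{equation}\label{eq:factor}
\theta^{\,r(\gamma)-u(\gamma)}\le\eta^{-13}\,\eta^{-12(g_1+g_2)}\,\eta^{g_3}\prod_{t\in I}2^{-(m_t-2D(t,x_t))_+}.
\end{equation}

\medskip\noindent\emph{Step 2: encoding the trace.}
For fixed $g$ and $\lambda$, record the following data.
\begin{enumerate}[(a)]
\item The sequence of kinds of moves (advance or deflection); the number of plan symbols and the number of trials in each deflection; the number $m_t$ for the last move, if it is an advance; and the set $I_1=\{t\in I:D(t,x_t)\ge1\}$.
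\item The pair $(x_t,m_t)$ for each $t\in I_1$, and the number $m_t$ for each $t\in I\setminus I_1$.
\item The type and the value of each symbol of type 2 or 3.
\end{enumerate}
The steps occupied by $\gamma$ are determined by $\lambda$ and (a). The data (a) and (b) determine which symbols are examined, refused and used in each move. To see this, run the list formally, starting with the plan symbols in their order. An advance refuses the first $m_t$ entries and deletes the next one. A deflection refuses all entries and all but the last of its trials, and appends the last trial. The symbols of type 1 are those deleted in the steps of $I_1$.

The remaining values and the nodes are recovered backwards in time. The link $\lambda$ gives the starting node of the last move and the value of the final symbol. Suppose that $x_{t+1}$ and the values of all symbols used after step $t$ are known. If $t\in I_1$, then $x_t$ is recorded, and the value of the symbol used in step $t$ is the direction from $x_t$ to $x_{t+1}$. If $t\notin I_1$, then either the value of that symbol is recorded in (c), or the symbol is final or of type 1. In the latter case it is appended in step $t$ and deleted later, so its value is already known. In both cases we obtain $x_t$. Thus (a)--(c) determine $\gamma$.

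\medskip\noindent\emph{Step 3: summation.}
We sum the right side of \eqref{eq:factor} over the data. By \eqref{eq:length} there are at most $2^{2g+1}$ sequences of kinds. The numbers of plan symbols and of trials form a composition of $g$, with $2^{g-1}$ choices. There are at most $g\le 2^g$ choices for the last $m_t$, and at most $2^g$ for $I_1$, because $|I|\le g$. So (a) has at most $32^g$ choices.

For an integer $D\ge0$ we have $\sum_{m\ge0}2^{-(m-2D)_+}=2D+2$. Each symbol of type 1 corresponds to a step $t\in I_1$, and summing over $(x_t,m_t)$ shows that it contributes at most
\[
\eta^{-12}\sum_{x:\,D(t,x)\ge1}\big(2D(t,x)+2\big)\le4\delta\eta^{-12}n\le6\eta n .
\]
For $t\in I\setminus I_1$, the sum over $m_t$ equals $2$. We attribute this factor to the symbol deleted in step $t$, which is of type 2 or 3.

Once (a) and (b) are fixed, the value of a symbol of type 2 must be the direction of a link of $\Lambda$ in one of at most two known steps. This leaves at most $2\delta n$ values. A symbol of type 3 has at most $n$ values. Summing over type and value, each of these $g-1-g_1$ symbols contributes at most
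\[
2\big(2\delta n\,\eta^{-12}+n\eta\big)\le6\eta n .
\]
The sum in the lemma is therefore at most
\[
\sum_{g\ge1}n\Big(\frac{11A}{n}\Big)^g32^g\,\eta^{-13}(6\eta n)^{g-1}
=352A\,\eta^{-13}\sum_{g\ge1}(2112A\eta)^{g-1}\le704A\,\eta^{-13}\le\eta^{-14}.\qedhere
\]
\end{proof}

\subsection{Proofs for random traffic}

Let $\omega$ be a uniformly random ordering of a uniformly random subset of $[n]$. Given its length, $\omega$ is uniform among the words of that length with distinct letters. By \eqref{eq:falling},
\begin{equation}\label{eq:word}
\PP\big(\omega\text{ has prescribed letters at $k$ given positions}\ \big|\ \text{length of }\omega\big)\le(e/n)^k .
\end{equation}

\begin{lemma}\label{lem:verify}
Condition~\ref{cond:random} implies Condition~\ref{cond:intensity} with $\rho=e\alpha$ and with $\nu_p$ equal to $e$ times the law of $Y_p$.
\end{lemma}

\begin{proof}
For continuous traffic, index the packets by source and release time, and give the empty plan to those that are not released. Part (i) is clear when the packets are independent. For permutations it holds because $k$ prescribed values of a uniform permutation have probability at most $1/(N)_k\le(e/N)^k$.

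For (ii), note that the plan of a released packet has the law of $\omega$, whatever its source. For a given release time and plan, at most one source gives $Z_p(t_1)=x$. By \eqref{eq:word}, the sum in (ii) is at most $eh(e/n)^k$ for batch traffic. For continuous traffic only $n$ release times can contribute, and the sum is at most $e\alpha n(e/n)^k$.
\end{proof}

In the next two proofs we take $\eps=1/100$ and $c\le\rho_0(\eps)/e$. We let $\cG$ be the event from the proof of Theorem~\ref{thm:coupling}. Recall that here $L_p=|s_p+d_p|\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Let $V(b)$ be the number of nodes in a Hamming ball of radius $bn$. For $b\le 1/2$ we have $2^{\lfloor bn\rfloor}\le V(b)\le2^{H(b)n}$, where $H$ is the binary entropy function.

Put $L^*=\max_pL_p$. Take one packet from each node, all from the same permutation in the permutation model, and let $S$ count those with $L_p\ge0.99n$. With $v=V(0.01)$ we have $\EE S=v$. Two given packets are both counted with probability at most $v^2/(N(N-1))$. Hence $\operatorname{Var}S\le v$, and Chebyshev's inequality gives $\PP(L^*<0.99n)\le1/v$.

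Call two distinct packets $p,q$ a \emph{bad pair} if $L_p,L_q\ge0.96n$ and $|d_p+d_q|\le0.08n$. Choosing first the two destinations and then the two sources, we see that the expected number of bad pairs is at most
\[
h^2\,N\,V(0.08)\,V(0.04)^2\,(e/N)^2\le e^2n^22^{-n/10},
\]
because $H(0.08)+2H(0.04)<0.89$.

Assume that $\cG$ holds, that $L^*\ge0.99n$, and that there is no bad pair. Suppose that in some execution a packet $p$ is delivered after time $L^*$. Then $p$ is deflected in some step $t$, and Theorem~\ref{thm:coupling}(iii) gives $L_p>0.98n$. By Theorem~\ref{thm:coupling}(ii), $t>0.97n$. Another packet $q$ moves from the same site $(t,x)$, and (iii) gives $L_q>0.96n$. Both packets are delivered by time $1.01n$, so both destinations are within distance $0.04n$ of $x$. Thus $p,q$ form a bad pair, a contradiction.

All packets are therefore delivered by time $L^*$, and a packet with $L_p=L^*$ cannot be delivered sooner. The three excluded events have exponentially small probabilities, so the theorem follows after decreasing $c$ if necessary.
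\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tagged}]
Part (i) follows from Theorem~\ref{thm:coupling} and Lemma~\ref{lem:verify}, since $T4^{-n}\le2^{-n}$.

For (ii), condition on the release of $p$. This does not change the law of the other packets. The conditional probability of $\cG^c$ is at most $n2^{-n}\le e^{-n/8}$. By Hoeffding's inequality, that of $\{L_p<n/4\}$ is at most $e^{-n/8}$.

Fix a node $d$ with $L=|s_p+d|\ge n/4$, and fix $i\ge1$. Suppose that $\cG$ holds, that $d_p=d$, and that $p$ is deflected exactly $i$ times in some execution. Its last move uses one of the $n$ links $\lambda$ that enter $d$ in step $\beta_p+L+2i-1$. Its last excursion contains all $i$ deflections, so it has at least $i$ symbols and is obstructed by another packet. By \eqref{eq:small} and Lemma~\ref{lem:witness}(i), a witness for $\{\lambda\}$ with $K\ge2$ and $g(\gamma_1)\ge i$ occurs, with $p$ as the packet of $\gamma_1$.

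We bound the probability of this as in Lemma~\ref{lem:witness}(ii), except that the packet of the first class is now fixed and has destination $d$. Let $\nu_p$ now be $e$ times the conditional law of $Y_p$. By \eqref{eq:falling} and $4e<11$, the $\nu_p$-measure of the event that $d_p=d$ and that $k$ given plan entries have prescribed values is at most $eN^{-1}(11/n)^k$. Thus the factor $\rho n$ for this class is replaced by $e/N$, and the probability for a witness of weight $W$ is at most $eW/(N\rho n)$.

By Lemma~\ref{lem:total}, the witnesses in question have total weight at most $(\rho/\delta)^2A^{-i}$ for each $\lambda$. Summing over $d$, $\lambda$ and $i\ge j$ gives at most
\[
\sum_{i\ge j}Nn\cdot\frac{e}{N\rho n}\Big(\frac\rho\delta\Big)^2A^{-i}\le 2e\rho\,\delta^{-2}\,2^{-j}.
\]
Since $\rho=e\alpha$, this proves (ii).
\end{proof}

\subsection{Proof for arbitrary \texorpdfstring{$h$}{h}-relations}

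\begin{proof}[Proof of Theorem~\ref{thm:relation}]
We verify Condition~\ref{cond:intensity} with $\rho=4h/T$, taking $\nu_p$ to be the law of $Y_p$. Part (i) holds by independence.

By Hoeffding's inequality, the nodes allowed as $z_p$ form a fraction at least $1-2e^{-2}-2e^{-n/8}\ge1/2$ of the cube, for large $n$. At the cost of a factor $2$, we may therefore let $z_p$ be uniform on the whole cube and count only outcomes in which $w_p'$ and $w_p''$ both have length at least $n/4$. Under this law, each of $w_p'$ and the reversal of $w_p''$ is distributed as $\omega$, for every $p$.

Fix $x$, $(t_i)$ and $(a_i)$ as in part (ii). Consider first the case in which the letter crossed by $Z_p$ in step $t_1$ is the $j$th letter of $w_p'$, for a given $j\in[n]$. Given the plan, this requires one particular release time, which has probability at most $1/T$. It also requires that
\begin{equation}\label{eq:source}
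s_p=x+\sum_{i<j}e_{w_p'(i)},
\end{equation}
and that the plan has the letter $a_i$ at position $j+t_i-t_1$ for each $i\le k$.

Condition on $w_p'$, which determines $z_p$. The number $k'$ of these positions that fall in $w_p'$ depends only on its length. If $w_p''$ has length at least $n/4$, then by \eqref{eq:falling} the other $k-k'$ letters are correct with conditional probability at most $(4e/n)^{k-k'}$. For each word taken as the value of $w_p'$, at most $h$ packets satisfy \eqref{eq:source}. Summing over $p$, and then applying \eqref{eq:word} to the $k'$ positions in $w_p'$, we find that this case contributes at most $(2h/T)(4e/n)^k$.

The remaining case is that the letter crossed in step $t_1$ is the $j$th letter from the end of $w_p''$. The same argument applies to the reversed plan. Positions are now counted from the end, and \eqref{eq:source} is replaced by the requirement that $d_p+x$ be the sum of the unit vectors of the last $j$ letters. At most $h$ packets have any given destination, so the bound is the same.

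Summing over $j$ and the two cases gives at most $(4h/T)\,n\,(11/n)^k$, as required. Now put $C_\eps=4/\rho_0(\eps/2)$ and apply Theorem~\ref{thm:coupling} with $\eps/2$. Since $L_p\le n+2\sqrt n$, every packet is delivered by time $T+n+2\sqrt n+\eps n/2$. For large $n$ this is at most $T+(1+\eps)n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

On the hypercube, greedy hot-potato routing with randomly ordered lists delivers a random batch in the shortest possible time, at loads up to a constant fraction of capacity and under every priority rule. With a random intermediate node, the same rule routes arbitrary $h$-relations in time of optimal order, and permutations in asymptotically optimal time.

The results have several limits. The constant $c$ obtained from \eqref{eq:constants} is extremely small, whereas the approximation in~\cite{GH} predicts good performance up to full load. Our argument needs disturbances to die out and does not reach that regime. It also needs each packet to keep its list, so it does not cover the memoryless rule that draws a new order at every node. Theorem~\ref{thm:tagged} covers an exponentially long period but not the stationary regime, for which one would have to control the recovery from rare large jams. Finally, we have not determined whether a rule that is greedy with respect to distance can route every permutation in $O(n)$ steps.

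\end{document}
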